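\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Kahler's criterion]{On Tur\'an's inequality: a short proof of Kahler's criterion and of its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kahler recently found a criterion for Tur\'an's inequality $P_n^2-P_{n+1}P_{n-1}\geq0$ which extends a theorem of Szwarc and covers the generalized Chebyshev polynomials. His proof rests on an identity found with computer algebra and on a separate treatment of a degenerate case. We prove the full criterion, including the sharper lower bounds, by a termwise comparison of two quadratic forms. One substitution produces both forms, and there is no degenerate case. The proof also shows that the hypothesis is exactly what the induction step requires. We then give short derivations of Kahler's theorems on generalized Chebyshev polynomials and on $2$-sieved polynomials.
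\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The formula $\cos((n\pm1)\theta)=\cos\theta\cos(n\theta)\mp\sin\theta\sin(n\theta)$ writes both neighbors of the Chebyshev polynomial $T_n(x)$ as $xT_n(x)$ plus a multiple of one common term. Multiplying the two expressions gives $T_n^2-T_{n+1}T_{n-1}=1-x^2$. In this note we apply the same decomposition to general symmetric orthogonal polynomials.

Throughout, $c_0=0$, $c_n\in(0,1)$ for $n\in\mathbb{N}$, and $a_n=1-c_n$. The polynomials $P_n=P_n(x)$ are defined by $P_0=1$ and
\begin{equation}\label{eq:rec}
xP_n=a_nP_{n+1}+c_nP_{n-1}\qquad(n\in\mathbb{N}_0).
\end{equation}
A term with coefficient zero, such as $c_0P_{-1}$, is read as $0$. The \emph{Tur\'an determinants} are
\[
\Delta_n:=P_n^2-P_{n+1}P_{n-1}\qquad(n\in\mathbb{N}).
\]
They vanish at $x=\pm1$, because $P_n(\pm1)=(\pm1)^n$. We say that \emph{Tur\'an's inequality} holds if $\Delta_n(x)>0$ for all $n\in\mathbb{N}$ and $x\in(-1,1)$.

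Tur\'an proved this for the Legendre polynomials \cite{Tu50}. The ultraspherical case is classical as well \cite{Sz48,TN51}, and Gasper settled the corresponding question for Jacobi polynomials \cite{Ga72}. For a recent approach to classical families through their differential equations, see \cite{KR26}. When only \eqref{eq:rec} is available, the basic result is due to Szwarc \cite[Theorem 1]{Sz98}. We recall it for comparison and do not use it.

\begin{theorem}[Szwarc]\label{thm:szwarc}
Tur\'an's inequality holds if $(c_n)_{n\in\mathbb{N}}$ is nondecreasing and at most $1/2$, or nonincreasing and at least $1/2$.
\end{theorem}

Related criteria appear in \cite{BS09,Kr11,Sz21}. Kahler \cite[Theorem 2.1]{Ka26} extended Theorem~\ref{thm:szwarc} to coefficients which may oscillate, by passing from $\Delta_n$ directly to $\Delta_{n+2}$. He expands both determinants in $P_n$ and $P_{n+1}$, and rewrites a particular linear combination, found with the help of Maple, in terms of two squares. The verification is omitted there and described as ``somewhat tedious''. The case $c_{n+2}=1/2$ receives its own argument, and $\Delta_2$ is computed separately. We know of no other proof.

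We keep Kahler's step from $n$ to $n+2$, but expand symmetrically around the middle index $n+1$. The two determinants then become two instances of one formula, and they can be compared term by term. No linear combination has to be found, and $c_{n+2}=1/2$ plays no special role. A single pointwise implication gives both assertions of the theorem, and the formula for $\Delta_2$ is the case $n=0$.

The tools are elementary and known. The elimination \eqref{eq:elim} goes back to \cite{Tu50} and \cite[Proposition 1]{Sz98}. The polynomials $Q_n$ and the relations \eqref{eq:split} are those of Berg and Szwarc \cite[proof of Theorem 2.3]{BS09}. Szwarc \cite{Sz98} compares the signs of quadratic expressions pointwise in the step from $n$ to $n+1$. Up to factors, our $u$ and $v$ below are the two squares in Kahler's identity.

Section~\ref{sec:general} contains the criterion and its complete proof. The remaining sections shorten its two main applications in \cite{Ka26}: the generalized Chebyshev polynomials in Section~\ref{sec:application}, and $2$-sieved polynomials in Section~\ref{sec:sieved}. Kahler's second criterion \cite[Theorem 2.2]{Ka26} is neither used nor reproved.

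\section{The general criterion for Tur\'an's inequality}\label{sec:general}

For $n\in\mathbb{N}_0$, put $d_n:=a_n-c_n$ and
\[
A_n:=c_nd_{n+2},\qquad B_n:=c_{n+1}(a_n-c_{n+2}),\qquad C_n:=c_{n+2}d_n.
\]

\begin{theorem}[{Kahler \cite[Theorem 2.1]{Ka26}}]\label{thm:main}
Suppose that each $n\in\mathbb{N}$ satisfies
\begin{equation}\label{eq:hyp}
0\leq A_n\leq B_n\leq C_n\qquad\text{or}\qquad0\geq A_n\geq B_n\geq C_n,
\end{equation}
where the alternative may depend on $n$.
\begin{enumerate}[(i)]
\item If $c_2\geq c_1/(1+c_1)$, then Tur\'an's inequality holds.
\item If $c_2>c_1/(1+c_1)$, then there are constants $K_n>0$ such that $\Delta_n(x)\geq K_n(1-x^2)$ for all $n\in\mathbb{N}$ and $x\in[-1,1]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $P_n(\pm1)=(\pm1)^n$, the quotients
\[
\delta_n:=\frac{\Delta_n}{1-x^2},\qquad Q_n:=\frac{P_n-P_{n+2}}{1-x^2}
\]
are polynomials. It suffices to show that every $\delta_n$ is positive, on $(-1,1)$ for (i) and on $[-1,1]$ for (ii). In (ii) we can then take $K_n:=\min_{[-1,1]}\delta_n$.

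\emph{The two forms.} Let $n\in\mathbb{N}_0$. The recurrence at the index $n+1$ says that
\begin{equation}\label{eq:split}
P_n=xP_{n+1}+a_{n+1}(1-x^2)Q_n,\qquad P_{n+2}=xP_{n+1}-c_{n+1}(1-x^2)Q_n.
\end{equation}
The recurrence at $n$ and at $n+2$ removes $P_{n-1}$ and $P_{n+3}$ from the determinants:
\begin{equation}\label{eq:elim}
\begin{aligned}
c_n\Delta_n&=a_nP_{n+1}^2-xP_{n+1}P_n+c_nP_n^2,\\
a_{n+2}\Delta_{n+2}&=c_{n+2}P_{n+1}^2-xP_{n+1}P_{n+2}+a_{n+2}P_{n+2}^2.
\end{aligned}
\end{equation}
(For $n=0$ the first line reads $0=0$.) By \eqref{eq:split}, both right-hand sides have the form
\[
ap^2-xp(xp+h)+c(xp+h)^2=a(1-x^2)p^2+ch^2-(a-c)xph
\]
with $a+c=1$ and $p=P_{n+1}$. Setting
\[
u:=\frac{P_{n+1}^2}{a_{n+1}c_{n+1}},\qquad v:=(1-x^2)Q_n^2,\qquad w:=xP_{n+1}Q_n,
\]
we therefore have the polynomial identities
\begin{equation}\label{eq:forms}
\begin{aligned}
\frac{c_n}{a_{n+1}}\,\delta_n&=F-d_nw,&\qquad F&:=a_nc_{n+1}u+c_na_{n+1}v,\\
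\frac{a_{n+2}}{c_{n+1}}\,\delta_{n+2}&=G-d_{n+2}w,&\qquad G&:=a_{n+1}c_{n+2}u+c_{n+1}a_{n+2}v.
\end{aligned}
\end{equation}

\emph{The hypothesis.} Both $C_n+a_nd_{n+2}$ and $A_n+a_{n+2}d_n$ equal $a_na_{n+2}-c_nc_{n+2}=a_n-c_{n+2}$. Multiplying by $c_{n+1}=1-a_{n+1}$, we get
\begin{equation}\label{eq:coeff}
\begin{aligned}
C_n-B_n&=d_n\,a_{n+1}c_{n+2}-d_{n+2}\,a_nc_{n+1},\\
B_n-A_n&=d_n\,c_{n+1}a_{n+2}-d_{n+2}\,c_na_{n+1}.
\end{aligned}
\end{equation}
These are the coefficients of $u$ and $v$ in $d_nG-d_{n+2}F$.

\emph{The induction step.} Let $n\geq1$ and $x\in[-1,1]$. Then $u,v\geq0$. If both vanished, \eqref{eq:split} would give $P_{n+1}(x)=P_n(x)=0$, and running \eqref{eq:rec} backwards would give $P_0=0$. Hence $F,G>0$. As $A_n$ has the sign of $d_{n+2}$, it follows from \eqref{eq:hyp} and \eqref{eq:coeff} that
\begin{equation}\label{eq:between}
\frac{d_{n+2}}{G}\quad\text{lies between}\quad0\quad\text{and}\quad\frac{d_n}{F},
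\end{equation}
endpoints included. This remains true after multiplication by $w$, so \eqref{eq:forms} yields
\[
\delta_n(x)>0\quad\Longrightarrow\quad\frac{d_nw}{F}<1\quad\Longrightarrow\quad\frac{d_{n+2}w}{G}<1\quad\Longrightarrow\quad\delta_{n+2}(x)>0.
\]

\emph{The initial values.} Take $n=0$. Since $P_1=x$, \eqref{eq:split} gives $Q_0=1/a_1$ and $\delta_1=c_1/a_1>0$. The first line of \eqref{eq:forms} gives $w=F$. By \eqref{eq:coeff}, the second line becomes $(a_2/c_1)\delta_2=(C_0-B_0)u+B_0v$, that is,
\begin{equation}\label{eq:delta2}
\delta_2=\frac{(1+c_1)c_2-c_1}{a_1a_2}\,x^2+\frac{c_1^2}{a_1^2}\,(1-x^2).
\end{equation}
This is positive on $(-1,1)$ in (i), and on $[-1,1]$ in (ii).
\end{proof}

\begin{remark}
Kahler's identity \cite[(2.3)]{Ka26} can be recovered from \eqref{eq:forms} and \eqref{eq:coeff} by eliminating $w$. The elimination multiplies the two lines of \eqref{eq:forms} by $d_{n+2}$ and $d_n$, so it loses information when these numbers vanish. This accounts for the additional case in \cite{Ka26}.
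\end{remark}

\begin{remark}
The proof explains the form of \eqref{eq:hyp}. Fix $n\geq1$. For $x\in(-1,1)$, the induction step works for every nonzero real solution of the recurrence at the indices $n,n+1,n+2$. Conversely, suppose that $\Delta_n>0$ implies $\Delta_{n+2}>0$ for all such $x$ and all such solutions. We claim that \eqref{eq:hyp} holds.

If $d_{n+2}=0$, this is clear from $(A_n,B_n,C_n)=\frac{d_n}{2}(0,c_{n+1},1)$. Let $d_{n+2}\neq0$. The values of $P_{n+1}$ and $Q_n$ are now free, so we may prescribe $u,v>0$. Then $w=x\sqrt{a_{n+1}c_{n+1}uv/(1-x^2)}$ still takes every real value. The choice $w=G/d_{n+2}$ gives $\Delta_{n+2}=0$, hence $\Delta_n\leq0$, and this is \eqref{eq:between}. So $d_{n+2}[(C_n-B_n)u+(B_n-A_n)v]\geq0$ for all $u,v>0$, which proves the claim.
\end{remark}

\section{Application to generalized Chebyshev polynomials}\label{sec:application}

Let $\alpha,\beta>-1$. For $k,n\in\mathbb{N}_0$, put
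\[
\gamma_{2k}:=k,\qquad\gamma_{2k+1}:=k+\beta+1,\qquad N_n:=n+\alpha+\beta+1.
\]
The generalized Chebyshev polynomials $T_n^{(\alpha,\beta)}$ are defined by \eqref{eq:rec} with $c_n=\gamma_n/N_n$ for $n\in\mathbb{N}$. Their weight function on $(-1,1)$ is $(1-x^2)^\alpha|x|^{2\beta+1}$, see \cite[Chapter V]{Ch78}. We abbreviate
\[
b_n:=N_na_n=N_n-\gamma_n,\qquad
\varepsilon_n:=\gamma_{n+1}-\gamma_n=\begin{cases}\beta+1,&n\text{ even},\\-\beta,&n\text{ odd}.\end{cases}
\]
Note that $b_n=\gamma_{n-1}+\alpha+1>0$ for $n\geq1$.

\begin{theorem}[{Kahler \cite[Theorem 3.1]{Ka26}}]\label{thm:cheb}
For $P_n=T_n^{(\alpha,\beta)}$, Tur\'an's inequality is equivalent to $\beta\leq0$. If $\beta<0$, the bounds of Theorem~\ref{thm:main}~(ii) hold. Furthermore, for $n\in\mathbb{N}$,
\begin{align}
\Delta_n&=\sum_{0\leq k<n/2}H_{n-1-2k}\prod_{j=0}^{k-1}\kappa_{n-1-2j}\label{eq:rep1}\\
&=\sum_{k=1}^n\frac{\varepsilon_{n-k}}{\alpha+k}(1-x^2)^k\bigl(T_{n-k}^{(\alpha+k,\beta)}\bigr)^2\prod_{j=1}^{k-1}\frac{\gamma_{n-j}(\gamma_{n-j+1}+\alpha+j)}{(\alpha+j)^2},\label{eq:rep2}
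\end{align}
where $H_0:=\frac{\beta+1}{\alpha+1}(1-x^2)$ and, for $m\in\mathbb{N}$, $\kappa_m:=\gamma_{m-1}\gamma_m/(b_mb_{m+1})$ and
\[
H_m:=\frac{N_m}{b_mb_{m+1}}\Bigl[\varepsilon_m(1-x^2)P_m^2+\varepsilon_{m-1}\frac{\gamma_m}{b_m}(xP_m-P_{m-1})^2\Bigr].
\]
If $\beta\leq0$, all summands are nonnegative on $[-1,1]$.
\end{theorem}

In \cite{Ka26}, the representations \eqref{eq:rep1} and \eqref{eq:rep2} are stated separately for even and odd $n$, with the products written as Pochhammer symbols.

\begin{proof}
The sequence $N_nd_n=N_n-2\gamma_n$ has period $2$. Together with $a_n-c_{n+2}=(d_n+d_{n+2})/2$, this gives
\[
(A_n,B_n,C_n)=\frac{d_n}{N_{n+2}}\,(\gamma_n,\gamma_{n+1},\gamma_{n+2})\qquad(n\in\mathbb{N}_0).
\]
If $\beta\leq0$, then $(\gamma_n)$ is nondecreasing, so \eqref{eq:hyp} holds. Moreover, $(1+c_1)c_2-c_1=C_0-B_0=-\beta/N_2$. Thus Theorem~\ref{thm:main} gives the assertions for $\beta\leq0$ and $\beta<0$. If $\beta>0$, then \eqref{eq:delta2} shows that $\Delta_2(x)<0$ for $x<1$ close to $1$.

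It remains to derive the representations. Since $b_n+\gamma_{n+2}=b_{n+2}+\gamma_n=N_{n+1}$, we have $N_{n+2}G-N_nF=\varepsilon_{n+1}u+\varepsilon_nv$. By the periodicity of $N_nd_n$, \eqref{eq:forms} therefore implies
\[
\frac{b_{n+2}}{c_{n+1}}\,\delta_{n+2}-\frac{\gamma_n}{a_{n+1}}\,\delta_n=\varepsilon_{n+1}u+\varepsilon_nv\qquad(n\in\mathbb{N}_0).
\]
In view of \eqref{eq:split}, this is $\Delta_{n+2}=H_{n+1}+\kappa_{n+1}\Delta_n$. As $\Delta_1=H_0$ and $\kappa_1=0$, iteration gives \eqref{eq:rep1}.

For \eqref{eq:rep2} we follow \cite{Ka26} and use two formulas of Berg and Szwarc \cite{BS09}:
\begin{equation}\label{eq:BS}
\begin{aligned}
xQ_n&=a_{n+2}Q_{n+1}+c_nQ_{n-1},\\
\delta_{n+1}&=a_{n+1}c_{n+1}Q_n^2-c_na_{n+2}Q_{n-1}Q_{n+1}.
\end{aligned}
\end{equation}
To verify them, multiply by $1-x^2$ and $(1-x^2)^2$, respectively. By \eqref{eq:split}, they become the elementary identities
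\begin{align*}
x(P_n-P_{n+2})&=(P_{n+1}-xP_{n+2})+(xP_n-P_{n+1}),\\
(1-x^2)\Delta_{n+1}&=(P_n-xP_{n+1})(xP_{n+1}-P_{n+2})\\
&\qquad-(xP_n-P_{n+1})(P_{n+1}-xP_{n+2}).
\end{align*}
Put $\widetilde P_n:=(\alpha+1)Q_n/N_{n+1}$. Then $\widetilde P_0=1$, and the first line of \eqref{eq:BS} reads $N_{n+1}x\widetilde P_n=b_{n+2}\widetilde P_{n+1}+\gamma_n\widetilde P_{n-1}$. Hence $\widetilde P_n=T_n^{(\alpha+1,\beta)}$. Let $\widetilde\Delta_n$ denote the Tur\'an determinants of these polynomials. Since $\gamma_{n+1}b_{n+1}-\gamma_nb_{n+2}=(\alpha+1)\varepsilon_n$, the second line of \eqref{eq:BS} reads
\[
\frac{\Delta_{n+1}}{1-x^2}=\frac{\varepsilon_n}{\alpha+1}\,\widetilde P_n^2+\frac{\gamma_n(\gamma_{n+1}+\alpha+1)}{(\alpha+1)^2}\,\widetilde\Delta_n\qquad(n\in\mathbb{N}_0).
\]
The numbers $\gamma_n$ and $\varepsilon_n$ do not depend on $\alpha$, and $\gamma_0=0$, so iteration gives \eqref{eq:rep2}.
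\end{proof}

\section{$2$-sieved polynomials}\label{sec:sieved}

The $2$-sieved polynomials belonging to $(c_n)_{n\in\mathbb{N}}$ are obtained from \eqref{eq:rec} by replacing $c_1,c_2,c_3,c_4,\ldots$ with $\frac12,c_1,\frac12,c_2,\ldots$

\begin{theorem}[{Kahler \cite[Theorem 4.1]{Ka26}}]
Assume one of the following conditions:
\begin{enumerate}[(i)]
\item $1/3\leq c_n\leq1/2$ and $c_{n+1}\geq(1-c_n)/(3-4c_n)$ for all $n\in\mathbb{N}$;
\item $1/2\leq c_n<1$ and $c_{n+1}\leq(3c_n-1)/(4c_n-1)$ for all $n\in\mathbb{N}$.
\end{enumerate}
Then Tur\'an's inequality holds for the $2$-sieved polynomials. If $c_1>1/3$, which is automatic in (ii), they also satisfy the bounds of Theorem~\ref{thm:main}~(ii).
\end{theorem}

\begin{proof}
For the sieved sequence, the initial conditions in Theorem~\ref{thm:main} become $c_1\geq1/3$ and $c_1>1/3$. At odd indices, the three quantities in \eqref{eq:hyp} vanish. Let $A,B,C$ be their values at the index $2n$. In terms of the original sequence, $A=c_nd_{n+1}$, and \eqref{eq:coeff} gives
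\begin{align*}
2(C-B)&=d_nc_{n+1}-d_{n+1}a_n=(3-4c_n)c_{n+1}-(1-c_n),\\
2(B-A)&=d_na_{n+1}-d_{n+1}c_n=(4c_n-1)c_{n+1}-(3c_n-1).
\end{align*}
Under either condition, $(B-A)-(C-B)=d_nd_{n+1}\geq0$. So (i) implies $A\geq0$ and $B-A\geq C-B\geq0$, while (ii) implies $A\leq0$ and $C-B\leq B-A\leq0$. Hence Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
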